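\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Lo}[1]{\ensuremath{\mathscr L\pv{#1}}}
\newcommand{\op}{[\![}
\newcommand{\cl}{]\!]}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize$m$}}}}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}

\begin{document}

\title[Locality is undecidable]{The locality of a finitely based pseudovariety is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No algorithm decides whether a finite set of identities defines a local pseudovariety of monoids: the problem is $\Pi^0_2$-complete. This answers a question of Almeida. The construction also yields a pseudovariety $\pv V$, defined by finitely many identities, such that membership in $\pv V\ast\pv D$ is undecidable. In addition, it is proved that a finite monoid generating a local pseudovariety must be completely regular.
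\end{abstract}

\keywords{Local pseudovarieties; finite categories; semidirect products; undecidability; power-free words}
\subjclass[2020]{Primary 20M07; Secondary 20M35, 03D35}

\maketitle

\section{Introduction}

Two pseudovarieties of categories are attached to a pseudovariety of monoids $\pv V$: the class $g\pv V$ of finite categories dividing a member of $\pv V$, and the larger class $\ell\pv V$ of finite categories with all local monoids in $\pv V$. One calls $\pv V$ \emph{local} when they are equal. For nontrivial $\pv V$, this amounts to the equation $\pv V\ast\pv D=\Lo V$, where $\pv D$ is the pseudovariety of definite semigroups and $\Lo V$ consists of the finite semigroups with all local monoids in $\pv V$~\cite{Tilson}. The computation of semidirect products requires $g\pv V$, whereas it is $\ell\pv V$ that can be read off from $\pv V$. Hence the interest in knowing which pseudovarieties are local.

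The question has been treated one family at a time. Among the local pseudovarieties are $\pv{Sl}$~\cite{BS}, the nontrivial pseudovarieties of groups~\cite{Straubing} and of orthogroups~\cite{JS}, $\pv{DS}$~\cite{JT}, $\pv{DA}$~\cite{AlmeidaDA}, $\pv{DG}$~\cite{Kadourek}, and the pseudovariety $\pv{MNil}$ of aperiodic monoids with central idempotents~\cite{AP}. Among the non-local ones are $\pv J$~\cite{Knast}, $\pv{Com}$~\cite{TW} and $\pv{DAb}$~\cite{Kadourek}. A more systematic approach is to look for operators preserving locality. Steinberg found some of the form $\Lo H\malcev(\_)$~\cite{Steinberg}. Costa and Escada proved that $\pv K\malcev(\_)$, $\pv D\malcev(\_)$ and $\Lo I\malcev(\_)$ have this property~\cite{CE}, and later that the closure under bideterministic product has it too~\cite{CE2}. No general test has emerged. In his recent survey, Almeida raises the problem of whether locality is decidable for pseudovarieties given by a finite basis of computable pseudoidentities, and expects a negative answer~\cite[Section~4]{AlmeidaSurvey}.

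We prove that the answer is negative already for ordinary identities in four variables defining subpseudovarieties of $\pv{MNil}$, and we determine the exact degree of unsolvability: locality is $\Pi^0_2$-complete (Theorem~\ref{t:main} and Corollary~\ref{c:complete}). Thus neither the local nor the non-local finite bases can be recursively enumerated.

The same tools apply to the membership problem for $\pv V\ast\pv D$. Straubing showed that it is decidable when $\pv V$ is decidable and contains the Brandt monoid $B_2^1$~\cite{Straubing}, and Auinger found decidable pseudovarieties for which it is undecidable~\cite{Auinger}. We obtain an example defined by finitely many identities (Theorem~\ref{t:global}), which as far as we know is the first of its kind.

One may also specify a pseudovariety by a generator. We show that a finite monoid which is not completely regular never generates a local pseudovariety (Theorem~\ref{t:generated}). With a theorem of Jones and Szendrei, this determines all finitely generated local pseudovarieties of aperiodic monoids. Whether locality is decidable for a completely regular generator is left open.

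The idea behind the main theorem is the following. Two paths of a graph may be equal in $\pv V$ because of a deduction passing through words that are not paths, and $\ell\pv V$ has no access to such words. We make a machine run in them. From time to time the machine arrives at a checkpoint, which it can cross only if a copy of its tape is written in the surrounding path. If there are infinitely many checkpoints, then every path eventually stops the machine, and $\pv V$ is local. If there are finitely many, then some path lets it run forever, and that path witnesses non-locality. The difficulty lies in the first case, where all substitution instances of the identities, in all graphs, have to be controlled at once.

The simulation of computations by semigroup identities goes back to Murski\u\i~\cite{Murskii} and, for finite semigroups, to Albert, Baldinger and Rhodes~\cite{ABR}. The use of isoterms and Rees quotients of free monoids is due to Perkins~\cite{Perkins}. Our proof of locality relies on the theorem of Amarilli and Paperman that $\pv{MNil}$ is local. From it we derive, in Section~\ref{sec:confined}, a combinatorial criterion for the locality of its subpseudovarieties. Section~\ref{sec:main} contains the main statements and their consequences. The identities are constructed in Section~\ref{sec:identities}, and each of the last three sections proves one of the theorems.

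\section{Preliminaries}

For background we refer to~\cite{AlmeidaBook,RS} on pseudovarieties and to~\cite{Lothaire} on words. Pseudovarieties are of monoids unless otherwise stated, so variables may be replaced by the empty word $1$. The pseudovariety defined by $\Sigma$ is written $\op\Sigma\cl$.

An \emph{occurrence} of a factor in a word is regarded as an interval of positions. Two occurrences \emph{meet} if they are not disjoint. A \emph{$k$-th power} is a word $r^k$ with $r\ne1$, and a word is \emph{$k$-free} if no factor of it is a $k$-th power. If a product of $j$ words has the factor $r^{jk}$, then one of them has the factor $r^k$. We use the theorem of Fine and Wilf in this form: if $r$ and $s$ are primitive, and a power of $r$ and a power of $s$ have a common factor of length $|r|+|s|$, then $r$ and $s$ are conjugate.

\begin{lema}\label{l:nested}
Let $k\ge9$, and let $r,s$ be primitive and not conjugate. If $s^k$ is a factor of a power of $r$, then $|s|<|r|$ and $r^k$ contains three disjoint occurrences of $s^k$.
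\end{lema}

\begin{proof}
We have $k|s|<|r|+|s|$. Hence $|s|<|r|$ and $|s^k|<2|r|$, so that $s^k$ is a factor of $r^3$.
\end{proof}

The next lemma is the classical bounded delay property of two-element codes. Its dual, for suffixes, will also be used.

\begin{lema}\label{l:delay}
Let $\varphi\colon\{x,y\}^*\to E^*$ be a homomorphism such that $\alpha=\varphi(x)$ and $\beta=\varphi(y)$ do not commute. If $\varphi(f)$ and $\varphi(g)$ have a common prefix of length $l$, then the image of the longest common prefix of $f$ and $g$ has length greater than $l-|\alpha\beta|$.
\end{lema}

\begin{proof}
It suffices to show that $\alpha$ and $\beta$ commute whenever a word of $\alpha\{\alpha,\beta\}^*$ and a word of $\beta\{\alpha,\beta\}^*$ have a common prefix of length $|\alpha\beta|$. This is clear if $|\alpha|=|\beta|$ or if one of $\alpha,\beta$ is empty. Otherwise, say $\beta=\alpha\beta_1$. Cancelling $\alpha$ gives the same hypothesis for $\alpha$ and $\beta_1$, and induction on $|\alpha\beta|$ applies.
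\end{proof}

Graphs are finite and directed. A path is viewed as a word over the set of edges, and a profinite path as a pseudoword. A \emph{loop} is a closed path, possibly empty. A \emph{break} in a word over the edges is an occurrence of a factor of length two which is not a path. By Reiterman's theorem for categories~\cite{Jones,AW}, a finite category lies in $g\pv V$ if and only if it satisfies $u=v$ for all coterminal profinite paths $u,v$ such that $\pv V\models u=v$.

For a finite semigroup $S$, let $S_E$ be the category whose objects are the idempotents of $S$ and whose arrows from $e$ to $f$ are the elements of $eSf$.

\begin{teor}[Delay Theorem~\cite{Tilson}]\label{t:delay}
Let $\pv V$ be a nontrivial pseudovariety. A finite semigroup $S$ belongs to $\pv V\ast\pv D$ if and only if $S_E\in g\pv V$. Moreover, $\pv V$ is local if and only if $\pv V\ast\pv D=\Lo V$.
\end{teor}

\begin{teor}[{\cite[Corollary 1.3]{AP}}]\label{t:mnil}
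One has $\pv{MNil}\ast\pv D=\Lo{MNil}$; that is, $\pv{MNil}$ is local.
\end{teor}

The following description of products in $\pv{MNil}$ is well known (cf.~\cite[Section 3]{AP}).

\begin{lema}\label{l:frequent}
Let $\eta\colon E^*\to M$ be a homomorphism with $M\in\pv{MNil}$. Suppose that every letter of $I\subseteq E$ occurs more than $|M|$ times in $w$, and let $w'$ result from $w$ by erasing those letters. Then $\eta(w)=\eta(w')\prod_{e\in I}\eta(e)^\omega$.
\end{lema}

\begin{proof}
Let $e\in I$. Two prefixes of $w$ ending in $e$ have the same image. Therefore $\eta(w)=\eta(w)f$ for a central idempotent $f$ which is the image of a word containing $e$. In the finite monoid $fM$, the element $f\eta(e)$ is a factor of the identity. It is thus a unit, and by aperiodicity it equals $f$. Hence $\eta(w)=\eta(w)\eta(e)^\omega$. Finally, $\eta(e)^\omega$ is central and absorbs $\eta(e)$.
\end{proof}

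For a pseudoword $u$, let $I(u)$ be the set of letters occurring infinitely often in $u$, and let $\bar u$ be the finite word left when they are erased. By Lemma~\ref{l:frequent}, $\pv{MNil}\models u=v$ whenever $I(u)=I(v)$ and $\bar u=\bar v$.

\section{Confined sets of identities}\label{sec:confined}

In this section $\Sigma$ is a set of identities, each having the same variables on both sides, and $\pv V=\op\Sigma\cl$.

A \emph{step} replaces a factor $\psi(U)$ of a word by $\psi(U')$, where $U=U'$ or $U'=U$ belongs to $\Sigma$ and $\psi$ is a substitution. The \emph{class} of a word is the set of words reachable from it by steps. A step applied to a path is a \emph{loop step} if $\psi$ maps all variables of the identity to loops at one and the same vertex. It produces a coterminal path, and the two paths are equal in $\ell\pv V$. The \emph{loop class} of a path is the set of paths reachable from it by loop steps.

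\begin{defi}
The set $\Sigma$ is \emph{confined} if the following holds for every path $u$, in every graph, whose loop class is finite: the class of $u$ is finite, and all paths in it that are coterminal with $u$ belong to the loop class of $u$.
\end{defi}

\begin{lema}\label{l:rees}
Let $E$ be finite and let $w\in E^*$ have a finite class. There is a homomorphism $\eta\colon E^*\to M\in\pv V$ such that $\eta^{-1}\eta(f)$ is the class of $f$ for every factor $f$ of $w$. In particular, a pseudoword equal to $w$ in $\pv V$ is a word in the class of $w$.
\end{lema}

\begin{proof}
The classes form a monoid satisfying $\Sigma$, in which the class of $w$ has finitely many factors. Take the Rees quotient by the ideal of non-factors.
\end{proof}

\begin{prop}\label{p:criterion}
If $\Sigma$ is confined and $\pv V\subseteq\pv{MNil}$, then $\pv V$ is local.
\end{prop}

\begin{proof}
Let $u$ be a profinite path in a graph $\Gamma$, and put $I=I(u)$. Let $\Gamma/I$ be obtained by identifying the two ends of each edge of $I$ and removing these edges. Then $\bar u$ is a path of $\Gamma/I$. In a finite path close enough to $u$, each edge of $I$ has two occurrences with only edges of $I$ between them. So each class of identified vertices is strongly connected by edges of $I$.

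Choose a base vertex in each class. For each vertex $\nu$, choose profinite paths over $I$, say $\sigma_\nu$ from the base vertex of its class to $\nu$ and $\sigma'_\nu$ in the opposite direction, both traversing infinitely often every edge of $I$ in that class. Sending each edge $e\colon\nu\to\nu'$ outside $I$ to $\sigma_\nu e\sigma'_{\nu'}$ defines a functor $\theta$ from the paths of $\Gamma/I$ to the profinite paths of $\Gamma$. If $u$ goes from $\nu_0$ to $\nu_1$, put $\widehat w=\sigma'_{\nu_0}\theta(w)\sigma_{\nu_1}$ for each $w$ in the loop class of $\bar u$ in $\Gamma/I$. Then $I(\widehat w)=I$, and erasing $I$ from $\widehat w$ gives $w$.

By Theorem~\ref{t:mnil} we have $\ell\pv V\subseteq g\pv{MNil}$, whence $\ell\pv V\models u=\widehat{\bar u}$. As $\theta$ sends loops at a vertex to profinite loops at a vertex, it follows that
\begin{equation}\label{eq:lift}
\ell\pv V\models u=\widehat w\quad\text{for every $w$ in the loop class of $\bar u$.}
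\end{equation}
Say that $u$ is \emph{saturated} if $I(u)$ is maximal among the sets $I(u')$ with $\ell\pv V\models u=u'$. In that case the loop class of $\bar u$ is finite. Indeed, otherwise some edge outside $I$ would occur unboundedly often in its members $w$, and an accumulation point of the corresponding $\widehat w$ would contradict maximality. Since $\Sigma$ is confined, the class of $\bar u$ is finite as well.

Now let $u,v$ be coterminal profinite paths with $\pv V\models u=v$. We have to show that $\ell\pv V\models u=v$, and since $\pv V\subseteq\ell\pv V$ we may assume that both are saturated. Erase $I(u)$ on both sides of $u=v$. By Lemma~\ref{l:rees}, what remains of $v$ is a finite word in the class of $\bar u$. Thus $I(v)\subseteq I(u)$, and equality holds by symmetry. So $\bar v$ is a path of $\Gamma/I$, coterminal with $\bar u$ and in its class. It therefore lies in the loop class of $\bar u$. Applying~\eqref{eq:lift} to $u$ and to $v$, we get $\ell\pv V\models u=\widehat{\bar v}=v$.
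\end{proof}

To prove non-locality we use the following categories. Let $u$ be a nonempty path in a strongly connected graph. The objects of $\mathcal C(u)$ are the vertices. Its arrows are the empty paths, the factors of $u$, and one zero arrow for each ordered pair of vertices. Paths compose by concatenation, a nonempty result being replaced by zero if it is not a factor of $u$. Thus $\mathcal C(u)$ is a finite quotient of the category of paths.

\begin{lema}\label{l:witness}
If the loop class of $u$ is $\{u\}$, then $\mathcal C(u)\in\ell\pv V$. If $\pv V\models u=u'$ for a coterminal path $u'\ne u$, then $\mathcal C(u)\notin g\pv V$.
\end{lema}

\begin{proof}
Suppose the loop class is $\{u\}$, and let $\psi$ map the variables of an identity $U=U'$ of $\Sigma$ to loops at a vertex. If $\psi(U)\ne\psi(U')$, then both are nonempty and neither is a factor of $u$, so both represent zero. For the second assertion, note that $u$ and $u'$ have distinct images in $\mathcal C(u)$.
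\end{proof}

\section{Main results and applications}\label{sec:main}

\subsection{Undecidability of locality}

Our main theorem is proved in Section~\ref{sec:proof-main}.

\begin{teor}\label{t:main}
From a Turing machine $e$ one can compute a finite set $\Sigma_e$ of identities, each in at most four variables, such that $\pv V_e=\op\Sigma_e\cl$ lies between $\pv{Sl}$ and $\pv{MNil}$ and has the following properties:
\begin{enumerate}
\item if $e$ halts on every input, then $\pv V_e$ is local;
\item otherwise, $\ell\pv V_e\setminus g\pv V_e$ contains a category with two objects.
\end{enumerate}
\end{teor}

\begin{cor}\label{c:complete}
The problem of deciding whether a finite set of identities defines a local pseudovariety of monoids is $\Pi^0_2$-complete.
\end{cor}

\begin{proof}
The set of Turing machines halting on every input is $\Pi^0_2$-complete, which gives hardness. On the other hand, $\op\Sigma\cl$ is local if and only if for every finite category whose local monoids satisfy $\Sigma$ there exists a division into a finite monoid satisfying $\Sigma$. This is a $\Pi^0_2$ condition.
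\end{proof}

Consequently, every recursively enumerable collection of valid proofs of locality misses some finite basis defining a local pseudovariety, and likewise for non-locality. The lower bound carries over to semigroups.

\begin{cor}
For the pseudovariety of semigroups $\pv W$ defined by a given finite set of identities, it is $\Pi^0_2$-hard to decide whether $\pv W$ is local, and also whether $\pv W\ast\pv D=\Lo W$.
\end{cor}

\begin{proof}
The pseudovariety of semigroups $\pv W$ generated by $\pv V_e$ consists of the semigroups $S$ with $S^1\in\pv V_e$~\cite[Section 7.1]{AlmeidaBook}. It is defined by the identities obtained from those of $\Sigma_e$ by erasing a proper subset of their variables. Since $\pv{Sl}\subseteq\pv V_e$, each of the two properties of $\pv W$ is equivalent to the locality of $\pv V_e$ (see~\cite{AW} and~\cite[Section 4.2]{CE}).
\end{proof}

\subsection{Semidirect products with $\pv D$}

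If $\pv V$ has a finite basis of identities, then membership in $\pv V$, $\ell\pv V$ and $\Lo V$ can be tested in polynomial time. The next theorem, proved in Section~\ref{sec:proof-global}, shows how far $g\pv V$ can be from $\ell\pv V$.

\begin{teor}\label{t:global}
There is a pseudovariety $\pv V\subseteq\pv{MNil}$, defined by finitely many identities, such that the membership problems for $g\pv V$ and for $\pv V\ast\pv D$ are $\Sigma^0_1$-complete, and hence undecidable.
\end{teor}

\subsection{Finitely generated pseudovarieties}

A pseudovariety is \emph{locally finite} if the variety it generates is locally finite. This is so when it is generated by one finite monoid. The following theorem is proved in Section~\ref{sec:proof-generated}.

\begin{teor}\label{t:generated}
Let $\pv V$ be a local pseudovariety. If $\pv V$ is locally finite, then $\pv V\subseteq\pv{DS}$. If $\pv V$ is generated by a finite monoid $M$, then $M$ is completely regular.
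\end{teor}

Recall that a finite monoid is in $\pv{DO}$ if its regular $\mathcal D$-classes are orthodox semigroups.

\begin{cor}
Let $M$ be a finite monoid which is aperiodic or belongs to $\pv{DO}$. Then $M$ generates a local pseudovariety if and only if $M$ is nontrivial and completely regular. In the aperiodic case, this means that $M$ is a nontrivial band.
\end{cor}

\begin{proof}
Necessity follows from Theorem~\ref{t:generated} and the non-locality of the trivial pseudovariety~\cite{Tilson}. A completely regular monoid as in the statement is an orthogroup, and every nontrivial pseudovariety of monoids consisting of orthogroups is local~\cite{JS}.
\end{proof}

Some restriction on $M$ is needed here, as an example in the appendix shows.

\begin{prop}\label{p:example}
There is a nontrivial finite completely regular monoid generating a non-local pseudovariety.
\end{prop}

\section{The identities of a machine}\label{sec:identities}

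\subsection{Machines}

We use Turing machines whose tape is finite, may grow at its left end, and never shrinks. Let $Q$ be the set of states, $\Theta$ the tape alphabet and $\#$ an end marker. A \emph{configuration} is a pair $(qs'\#,\#s)$ with $q\in Q$ and $s,s'\in\Theta^*$. Its tape is $ss'$, and the head is on the first symbol of $s'\#$. A \emph{rule} has the form
\[
(p_1,p_1')\to(p_2,p_2'),\qquad p_i\in Q\Theta^*\{1,\#\},\quad p_i'\in\{1,\#\}\Theta^*,
\]
where $\#$ occurs in both or neither of $p_1,p_2$, and in both or neither of $p_1',p_2'$. It \emph{moves} a configuration $(p_1f,f'p_1')$ to $(p_2f,f'p_2')$. The usual instructions are of this form. For instance, $(q\theta,1)\to(q',\theta')$ writes and goes right, the rules $(q\theta,\zeta)\to(q'\zeta\theta',1)$ write and go left, and $(q,\#)\to(q'\theta,\#)$ adds a cell.

Each symbol of $\Theta$ has a \emph{colour}, $0$ or $1$, so that each tape has a \emph{colour word}. We write $0$ and $1$ also for the blank symbols of these colours. A \emph{machine} is a finite set of rules such that at most one rule applies to each configuration, and such that each move leaves the colour word unchanged or adds a letter at its left end. A configuration is \emph{legal} if its colour word is $3$-free. Its two components are then $3$-free.

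Let $\tau_i$ be the reversal of the prefix of length $i$ of the Thue--Morse word. It is $3$-free~\cite[Chapter 2]{Lothaire} and a suffix of $\tau_{i+1}$. The first letter of $\tau_{i+1}$ is the parity of the sum of the binary digits of $i$, which can be computed on an auxiliary track of a tape with $i$ cells. Therefore any computation can be carried out by a machine which, started with some $\tau_i$ as its colour word, has such a colour word at all times.

Given a Turing machine $e$, we construct a machine $T_e$ of this kind. It starts from $\xi_0=(q_0\#,\#)$ and repeats the following stage. If the tape has $j$ cells, it simulates $e$ on the inputs $0,\dots,j$, adding at least one cell for each simulated instruction. When all these simulations have halted, it adds a cell, blanks the tape, goes to its left end and applies the \emph{checkpoint rule}
\[
(q_?,\#)\to(q_!,\#).
\]
All we need to know about the computation of $T_e$ from $\xi_0$ is this:
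\begin{itemize}
\item it is infinite, its configurations are legal, and its tapes are unbounded in length;
\item the checkpoint rule is applied only to configurations $(q_?\tau_i\#,\#)$;
\item the checkpoint rule is applied infinitely often if and only if $e$ halts on every input.
\end{itemize}

\subsection{The coding}\label{sec:coding}

Fix a machine. The words $P_0=xxyyxy$ and $P_1=xxyyyx$ are called \emph{blocks}, and we abbreviate $P_0$ to $P$. In a product of blocks, any seven consecutive letters contain both $xx$ and $yy$. Choose a homomorphism $\gamma$ sending the symbols of $Q\cup\Theta\cup\{\#\}$ to distinct products of blocks, all of the same length, and all beginning and ending with $P$.

Let $F_0$ be the concatenation of all products of eleven blocks. For an integer $k$, to be fixed shortly, let $F_1$ be the image of $\tau_k$ under $i\mapsto P_i$, and put $F=PF_0^3F_1P$. A word is \emph{admissible} if it is a factor of
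\[
PF\gamma(s)FP,
\]
where $s$ is empty, a component of one side of a rule, or a component of a legal configuration.

The image of a $3$-free word under a uniform code of length $m$ is $4m$-free. So the displayed word is a product of seven words, each of which is $K'$-free for a computable $K'$ not depending on $k$ or $s$. Hence we can compute $K\ge1$ such that all admissible words are $K$-free, whatever the value of $k$. We now set
\[
k=12K+16,\qquad n=k+5,\qquad G=x^ny^n,
\]
and
\[
L(p)=GF\gamma(p)P,\qquad R(p')=P\gamma(p')FG.
\]

For the machine $T_e$, the set $\Sigma_e$ consists of the following identities:
\begin{gather}
x^{3k}y=yx^{3k},\qquad W=Wx,\tag{I1}\label{I1}\\
L(p_1)\,t\,R(p_1')=L(p_2)\,t\,R(p_2'),\tag{I2}\label{I2}\\
z\,L(q_?)\,za\,R(\#)=z\,L(q_!)\,za\,R(\#),\tag{I3}\label{I3}\\
GFFG\,adx=L(q_0\#)\,a\,R(\#)\,adx.\tag{I4}\label{I4}
\end{gather}
In~\eqref{I1}, $W$ ranges over the three words
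\[
x^kzx^kt(xy)^k,\qquad x^kz(xy)^ktx^k,\qquad (xy)^kzx^ktx^k.
\]
There is one identity~\eqref{I2} for each rule $(p_1,p_1')\to(p_2,p_2')$ other than the checkpoint rule. In~\eqref{I3}, $x$ stands for $ab$, so the variables are $a,b,y,z$. In~\eqref{I4}, $x$ stands for $ab$ and $y$ for $cd$, so the variables are $a,b,c,d$.

Each identity has the same variables on both sides, and~\eqref{I1} implies $x^{3k}=x^{3k+1}$. Hence $\pv{Sl}\subseteq\op\Sigma_e\cl\subseteq\pv{MNil}$.

\subsection{Sparse words}

A word is \emph{crowded} if it contains three pairwise disjoint occurrences of the forms $s^k$, $s^k$ and $(ss')^k$, in any order, with $s\ne1$. Otherwise it is \emph{sparse}. In particular, no $k$-th power has three disjoint occurrences in a sparse word.

\begin{lema}\label{l:finite-sparse}
A path with a finite loop class is sparse.
\end{lema}

\begin{proof}
In a crowded path, $s$ and $ss'$ are loops at the same vertex. So are $s'$ and the two factors separating the three occurrences. One of the identities $W=Wx$ can then be applied indefinitely by loop steps.
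\end{proof}

The next lemma is the reason for including $F$ in the identities. It allows one word to certify that no configuration will ever create a high power.

\begin{lema}\label{l:admissible}
Let $\varphi\colon\{x,y\}^*\to E^*$ be a homomorphism such that $\alpha=\varphi(x)$ and $\beta=\varphi(y)$ are distinct primitive words and $\varphi(F)$ is sparse. Let $f$ be admissible.
\begin{enumerate}
\item If $r^{k-2}$ is a factor of $\varphi(f)$, then $|r^k|<|\varphi(F)|$.
\item The word $\varphi(f)$ is $k$-free.
\end{enumerate}
\end{lema}

\begin{proof}
Let $\lambda=\max(|\alpha|,|\beta|)$. Assume $\lambda=|\alpha|$; otherwise use $yy$ in place of $xx$ below. We claim that a factor $w$ of $\varphi(f)$ with period $\pi$ satisfies
\begin{equation}\label{eq:period}
|w|<6(K+1)\pi+8\lambda.
\end{equation}
Suppose not. For $0\le i\le6$, the image of an occurrence of $xx$ in $f$ begins in $w$ at distance $i\pi+\delta_i$ from the start, with $0\le\delta_i<6\lambda$, and ends inside $w$. By periodicity, $\alpha^2$ occurs in $w$ at each distance $\delta_i$. Since $\alpha$ is primitive, distinct occurrences of $\alpha^2$ begin at least $\lambda$ apart. Thus $\delta_i=\delta_j$ for some $i<j$.

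Cutting $f$ just before the corresponding two occurrences of $xx$, we get $f=f_1gf_2$ with $|\varphi(g)|=(j-i)\pi\le6\pi$. The word $\varphi(gf_2)$ and a power of $\varphi(g)$ have a common prefix of length at least $|w|-6\pi-6\lambda\ge6K\pi+2\lambda$. By Lemma~\ref{l:delay}, $g^K$ is a prefix of $gf_2$. This is impossible as $f$ is $K$-free, which proves~\eqref{eq:period}.

Since $k-2-6(K+1)=k/2$, applying~\eqref{eq:period} to $r^{k-2}$ gives $|r^k|<16\lambda$. Any $56$ consecutive letters of a product of blocks have an image of length at least $16\lambda$. This proves (1). It also shows that a $k$-th power in $\varphi(f)$ lies in the image of a factor of $f$ with at most $57$ letters. Such a factor occurs in $F_0$. The power would then have three disjoint occurrences in $\varphi(F)$, which proves (2).
\end{proof}

An occurrence of $r^n$ in a word, with $r$ primitive, extends to a unique maximal interval with period $|r|$. We call this interval the \emph{run} of the occurrence, and we call the conjugates of $r$ its \emph{roots}.

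\begin{lema}\label{l:runs}
The following hold in a sparse word.
\begin{enumerate}
\item Distinct runs with roots $r$ and $s$ share fewer than $|r|+|s|$ positions.
\item An occurrence of $s^n$, with $s$ primitive, lies in no run other than its own. Hence ordering the runs by their first positions or by their last positions gives the same strict linear order $<$.
\item If two distinct runs have the root $s$, then $s^2$ is not a factor of a third run. In particular, at most two runs have a given root.
\item Let $r,s$ be primitive. If $r^nws^n$ occurs and $rws$ is $k$-free, then no run comes strictly after the run of this $r^n$ and strictly before the run of this $s^n$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Otherwise $|r|=|s|$ by the theorem of Fine and Wilf, and the union of the two runs has this period.

(2) If $s^n$ lies in a run with root $r$, then $r$ and $s$ are conjugate by Lemma~\ref{l:nested}. Now apply (1).

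(3) Suppose that a third run, with root $r$, contains $s^2$. The theorem of Fine and Wilf gives $|s|\le|r|$, so some root of that run has the form $ss'$. Remove two periods from each end of each of the three runs. By (1) and (2), the remaining intervals are pairwise disjoint. Each has at least $k+1$ periods, and so it contains the $k$-th power of each of its roots. Thus the word is crowded.

(4) Let $h$ be a root of such a run. Its part to the left of $w$ lies in the run of $r^n$, and so has length less than $|h|+|r|$. Its part to the right of $w$ has length less than $|h|+|s|$. Removing one period from each end therefore leaves a factor of $rws$, and this factor contains a $k$-th power.
\end{proof}

A \emph{frame} in a word $w\in E^*$ consists of a homomorphism $\varphi\colon\{x,y\}^*\to E^*$, such that $\alpha=\varphi(x)$ and $\beta=\varphi(y)$ are nonempty and $\varphi(F)$ is a factor of $w$, together with two disjoint occurrences of $\varphi(G)=\alpha^n\beta^n$. These are its \emph{guards}. The \emph{junction} of a guard is the point between $\alpha^n$ and $\beta^n$.

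\begin{lema}\label{l:frame}
For a frame in a sparse word, $\alpha$ and $\beta$ are primitive and not conjugate, so that Lemma~\ref{l:admissible} applies. If $X_i$ and $Y_i$ are the runs of $\alpha^n$ and $\beta^n$ in the $i$-th guard, then $X_1<Y_1<X_2<Y_2$, and $Y_i$ is the immediate successor of $X_i$.
\end{lema}

\begin{proof}
If the first assertion failed, the guards would contain four disjoint occurrences of one $k$-th power. The order of the runs follows from Lemma~\ref{l:runs}(2). The last assertion follows from Lemma~\ref{l:runs}(4), because $xy$ is admissible.
\end{proof}

\begin{lema}\label{l:step-frame}
A step that changes a sparse word uses one of~\eqref{I2}--\eqref{I4}. Its substitution $\psi$, with the images of the two displayed occurrences of $G$, is a frame.
\end{lema}

\begin{proof}
An instance of~\eqref{I1} is trivial if $\psi(x)=1$, and has two crowded sides otherwise. An instance of any other identity is trivial if $\psi(x)=\psi(y)=1$. If exactly one of $\psi(x),\psi(y)$ is a nonempty word $s$, then $s^k$ occurs in both copies of $\psi(G)$ and in $\psi(F)$, so the word is crowded.
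\end{proof}

We end with the words on which the identities are meant to act. Let $\Gamma_0$ be the graph with vertices $1,2$, edges $a,c$ from $1$ to $2$, and edges $b,d$ from $2$ to $1$. Put $\varphi_0(x)=ab$ and $\varphi_0(y)=cd$.

\begin{lema}\label{l:standard}
Let $w=\varphi_0(f_0Gf_1)\,m\,\varphi_0(f_2G)\,adab$, where the $f_i$ are admissible and $m\in\{1,a\}$. Then $w$ is sparse, and every frame in $w$ consists of $\varphi_0$ and the two displayed occurrences of $\varphi_0(G)$.
\end{lema}

\begin{proof}
The factors $aa$, $ac$ and $ad$ occur at most once in $w$, so they occur in no $k$-th power $r^k$ in $w$. Hence $r^k$ lies in $\varphi_0(g)$, where $g$ is $f_0Gf_1f_2Gx$ if $m=1$, and is $f_0Gf_1x$ or $f_2Gx$ if $m=a$. The length of $r$ is even. So a conjugate of $r$ is $\varphi_0(s)$ for a word $s$ such that $s^{k-1}$ occurs at the corresponding place of $g$. Now $g$ is a product of at most eight words, each admissible or a power of a letter, and $k-1\ge8K$. Thus $s$ is a power of a letter.

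An admissible word does not contain seven equal consecutive letters. It follows that $r^k$ lies in the run of one of the four displayed powers $(ab)^n$, $(cd)^n$, $(ab)^n$, $(cd)^n$, and that each of these runs has length less than $4k$. So $|r|=2$, and disjoint $k$-th powers lie in different runs. Since a letter occurs in only two of the four runs, $w$ is sparse. The four $n$-th powers in the guards of a frame occupy the four runs in order. This determines the junctions, and then the images of $x$ and $y$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{sec:proof-main}

\subsection{Finitely many checkpoints}

Suppose that $e$ fails to halt on some input. Define $z_i$ by $L(q_?\tau_i\#)=L(q_?)z_i$. The word $z_i$ is admissible and a suffix of $z_{i+1}$. Choose $j$ such that the computation of $T_e$ crosses no checkpoint with more than $j$ cells, and consider the following loop of $\Gamma_0$:
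\[
u=\varphi_0(z_jGFFG)\,adab.
\]

By Lemmas~\ref{l:step-frame} and~\ref{l:standard}, a step changing $u$ has $\psi(x)=ab$, $\psi(y)=cd$ and the displayed guards. In view of the distance between the guards, it applies~\eqref{I4} from left to right. Then $\psi(a)\in\{1,a,ab\}$, $\psi(d)\in\{1,d,cd\}$, and $\psi(ad)ab$ is a prefix of $adab$. This forces $\psi(a)=a$, so the step is not a loop step. The loop class of $u$ is therefore $\{u\}$.

On the other hand, the class of $u$ contains
\[
\varphi_0(z_jL(\ell))\,a\,\varphi_0(R(\ell'))\,adab
\]
for every configuration $(\ell,\ell')$ of the computation. Indeed, \eqref{I4} produces the first one, \eqref{I2} performs the ordinary moves, and~\eqref{I3} performs the checkpoint moves, because $z_i$ is a suffix of $z_j$ for $i\le j$. All four letters occur arbitrarily often in these words. By Lemma~\ref{l:frequent},
\[
\pv V_e\models u=a^\omega b^\omega c^\omega d^\omega=uab.
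\]
Lemma~\ref{l:witness} gives $\mathcal C(u)\in\ell\pv V_e\setminus g\pv V_e$, proving part (2) of the theorem.

\subsection{Boxes}

For the rest of the section, suppose that $e$ halts on every input. By Proposition~\ref{p:criterion}, it suffices to show that $\Sigma_e$ is confined. Fix a graph with edge set $E$ and a path $u$ whose loop class $\Lambda$ is finite. Let $N$ be the greatest length of a member of $\Lambda$.

In the computation of $T_e$, choose a configuration $\xi^*$ to which the checkpoint rule applies and whose tape has more than
\begin{equation}\label{eq:bound}
\bigl(|L(q_?)|+|R(\#)|+2\bigr)N
\end{equation}
cells. Let $\Xi$ be the set of all configurations from which $\xi^*$ is reached in zero or more moves. It contains $\xi_0$. The colour words of its members are suffixes of that of $\xi^*$, so $\Xi$ is finite and consists of legal configurations. It is closed under backward moves. By determinism, it is also closed under forward moves, with the sole exception of the checkpoint move from $\xi^*$.

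\begin{defi}
A \emph{box} is a word
\[
B=\varphi(L(\ell))\,m\,\varphi(R(\ell'))=\varphi(GF)\,Z\,\varphi(FG),
\]
where $(\ell,\ell')\in\Xi$, the words $\alpha=\varphi(x)$ and $\beta=\varphi(y)$ are nonempty loops at one vertex, and $m$ is a prefix of $\alpha$ that is not a loop. The factor $Z$ is its \emph{zone}.

Let $\mathcal W$ be the set of words $w\in E^*$ in which some occurrences of boxes, possibly none, can be marked in such a way that the zone of each marked box is disjoint from the other marked boxes, and deleting all these zones leaves a path $v\in\Lambda$.
\end{defi}

The set $\mathcal W$ is finite, because the zones are inserted at distinct points of $v$, and $\alpha,\beta,m$ are factors of $v$. A box has exactly one break, at the end of $m$. So the paths in $\mathcal W$ are precisely the members of $\Lambda$. It remains to prove that $\mathcal W$ is closed under steps. Fix $w\in\mathcal W$, with its marked boxes and its path $v$.

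\begin{lema}\label{l:boxes}
No $k$-th power in $w$ meets a zone, and $w$ is sparse. The four runs of the frame of a marked box are consecutive among the runs of $w$.
\end{lema}

\begin{proof}
The path $v$ is sparse by Lemma~\ref{l:finite-sparse}. A marked box leaves the factor $\varphi(GFFG)$ in $v$, so Lemmas~\ref{l:frame} and~\ref{l:admissible} apply to $\varphi$. Put $J=\varphi(F)Z\varphi(F)$. Cutting $\beta J\alpha$ at its break gives two factors of images of admissible words. A power of exponent at least $3$ that contains a break contains two of them. So any such power in $\beta J\alpha$ lies in one of those two factors, and both conclusions of Lemma~\ref{l:admissible} hold for $\beta J\alpha$.

Suppose that a $k$-th power $r^k$ meets a zone $Z$, and choose $|r|$ minimal over all zones. Then $r$ is primitive. Consider the occurrence of $\beta^n$ immediately before $J$. If $r^k$ shared at least $|r|+|\beta|$ positions with it, then $|r|=|\beta|$ and $\varphi(F)$ would be a prefix of a power of $\beta$. This contradicts Lemma~\ref{l:delay}, since $F$ begins with $x$. So they share fewer positions.

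If $r^k$ nevertheless contained this $\beta^n$, then $|r|>|\beta|$, and $r^k$ would contain three disjoint occurrences of $\beta^k$ by Lemma~\ref{l:nested}. By minimality, these avoid all zones. They would survive in $v$, which is sparse. Therefore $r^k$ has fewer than $|r|+|\beta|$ positions to the left of $J$. Dually, as $F$ ends with $y$, it has fewer than $|r|+|\alpha|$ positions to the right of $J$.

It follows that $r^{k-2}$ is a factor of $\beta J\alpha$, whence $|r^k|<|\varphi(F)|$. As $r^k$ meets $Z$, it lies in $J$. But $J$ is $k$-free, a contradiction.

Three occurrences making $w$ crowded would thus survive in $v$. So $w$ is sparse. The last assertion follows from Lemma~\ref{l:frame} and from Lemma~\ref{l:runs}(4) applied to $\beta^nJ\alpha^n$.
\end{proof}

Now fix a step changing $w$ into $w'$. By Lemma~\ref{l:step-frame} it has a frame, with substitution $\psi$, guards $H_1,H_2$, and runs $X_1'<Y_1'<X_2'<Y_2'$. Put $\alpha'=\psi(x)$ and $\beta'=\psi(y)$. We name the parts of the instance of the identity that occurs in $w$.
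\begin{itemize}
\item The \emph{span} goes from the start of $H_1$ to the end of $H_2$. It is either $\psi(GFFG)$ or $\psi(L(p))\,\mu\,\psi(R(p'))$, where the \emph{middle} $\mu$ is $\psi(t)$, $\psi(za)$ or $\psi(a)$.
\item The \emph{context} is the rest of the instance: $\psi(z)$ to the left of the span for~\eqref{I3}, and $\psi(adx)$ to its right for~\eqref{I4}.
\item The \emph{rewritten factors} are $\psi(F\gamma(p))$ and $\psi(\gamma(p')F)$ for~\eqref{I2} and~\eqref{I3}, and the whole interval between the guards for~\eqref{I4}. The step alters nothing else.
\end{itemize}
A marked box is \emph{aligned} if its frame shares a run with the frame of the step, and \emph{foreign} otherwise.

\subsection{Foreign boxes}

\begin{lema}\label{l:foreign}
A foreign box is disjoint from the rewritten factors. Its zone is disjoint from the span and the context, except that for~\eqref{I2} it may lie inside the middle.
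\end{lema}

\begin{proof}
Let $B=\alpha^n\beta^nJ\alpha^n\beta^n$ be foreign, with zone $Z$ and runs $X_1,Y_1,X_2,Y_2$. These are consecutive. So the runs $X'<Y'$ of a guard $H$ of the step, being consecutive too, either both precede $X_1$ or both follow $Y_2$. We say accordingly that $H$ is \emph{on the left} or \emph{on the right} of $B$.

Suppose that $H$ is on the left, and let $A$ be the initial occurrence of $\alpha^n$ in $B$. We establish three facts.

(a) \emph{$H$ starts before $A$ starts, and ends before $A$ ends.} Otherwise $H$ would lie in $X_1$, or $A$ would lie in $Y'$, contrary to Lemma~\ref{l:runs}(2).

(b) \emph{The suffix $\alpha^{n-1}$ of $A$ starts no earlier than the last factor $\beta'$ of $H$.} Indeed, the positions of $A$ that are not to the right of $H$ lie in $X_1\cap Y'$, and there are fewer than $|\alpha|+|\beta'|$ of them.

(c) \emph{If $H$ is followed by $\psi(fP)$, where $yfP$ is admissible, then $H\psi(fP)$ ends before $A$ ends, and $H\psi(f)$ lies entirely to the left of $B$.} The first part holds by (b), because $\psi(yfP)$ is $k$-free. If the second part failed, then this occurrence of $\psi(P)$ would lie in $A$. Then $X_1$ would contain $(\alpha')^2$, contrary to Lemma~\ref{l:runs}(3).

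The duals of (a)--(c) hold for a guard on the right, with the final occurrence of $\beta^n$ in $B$ in place of $A$. There are three cases.

\emph{Both guards are on the left.} By (a), the interval between the guards is disjoint from $B$, and the span is disjoint from $Z$. Only the context of~\eqref{I4} could meet $Z$. If it did, then by (b) the word $\alpha^{n-1}\beta^n$ would be a factor of $\psi(ya)\psi(dx)$. One of $\psi(ya)$ and $\psi(dx)$ would then contain a $k$-th power. This is impossible, since both are factors of $\psi(yx)$ and $yx$ is admissible.

\emph{Both guards are on the right.} By the dual of (a), only the context $\psi(z)$ of~\eqref{I3} needs attention. If it met $Z$, it would contain the $\alpha^n$ of the second guard of $B$. The copy of $\psi(z)$ in the middle is disjoint from $B$, and would contain a third occurrence of $\alpha^n$. This is impossible, since $w$ is sparse.

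\emph{$H_1$ is on the left and $H_2$ is on the right.} Apply (c) and its dual. The span cannot be $\psi(GFFG)$, since its prefix $\psi(GFP)$ and its suffix $\psi(PFG)$ overlap. So it is $\psi(L(p))\mu\psi(R(p'))$, the box $B$ lies between $\psi(F\gamma(p))$ and $\psi(\gamma(p')F)$, and $\mu$ contains $\beta^nJ\alpha^n$. This is what is claimed for~\eqref{I2}.

The other identities cannot occur in this last case. Note that $\psi(a)$ is $k$-free, being a prefix of $\alpha'$. This excludes~\eqref{I4}. For~\eqref{I3}, it shows that the $\alpha^n$ in $\mu=\psi(z)\psi(a)$ starts in $\psi(z)$, so that $\psi(z)$ contains $\beta^n$. The context is disjoint from $B$, and would then contain a third occurrence of $\beta^n$.
\end{proof}

\subsection{Aligned boxes}

\begin{lema}\label{l:aligned}
At most one marked box is aligned. If $B$ is aligned, then it has the same length as the span, and the step has the following effect. For~\eqref{I4}, it deletes the zone of $B$. For~\eqref{I2} and~\eqref{I3}, it applies the corresponding rule, forwards or backwards, to the configuration of $B$, leaving $\varphi$, $m$ and everything outside the zone of $B$ unchanged.
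\end{lema}

\begin{proof}
Let $B$ be aligned, with runs $X_1,Y_1,X_2,Y_2$. By Lemma~\ref{l:runs}(3), one of the pairs $(X_1',X_2')$, $(Y_1',Y_2')$ equals one of the pairs $(X_1,X_2)$, $(Y_1,Y_2)$. If $X_1'=Y_1$, then taking successors gives $Y_1'=X_2$, so the three runs $X_1<X_2<Y_2'$ have a common root. This is impossible, and so, dually, is $Y_2'=X_2$. Since the runs of a guard are consecutive, we conclude that $X_i'=X_i$ and $Y_i'=Y_i$ for $i=1,2$.

Runs do not meet zones, by Lemma~\ref{l:boxes}. The zone of any aligned box thus lies between $Y_1$ and $X_2$, hence inside $B$. This proves uniqueness.

We have $|\alpha'|=|\alpha|$ and $|\beta'|=|\beta|$. Let $h$ be the factor between the junction of the first guard of $B$ and that of $H_1$. It lies in both $X_1$ and $Y_1$, so $|h|<|\alpha\beta|$. If the junction of $B$ comes first, the periodicity of these runs gives $\alpha h=h\alpha'$ and $\beta h=h\beta'$, and we put $g=h$. Otherwise $\alpha'h=h\alpha$ and $\beta'h=h\beta$, and we put $g=h^{-1}$. In both cases, in the free group on $E$,
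\[
\psi(f)=g^{-1}\varphi(f)g\qquad(f\in\{x,y\}^*).
\]
The second guards yield the same element $g$. Indeed, the quotient of the two elements commutes with the noncommuting words $\alpha$ and $\beta$, while centralizers of nontrivial elements of a free group are cyclic. Write $w=w_1Bw_2=w_1'B'w_2'$, where $B'$ is the span. Comparing the prefixes of $w$ up to the first junctions, and its suffixes from the second junctions, we obtain
\begin{equation}\label{eq:shift}
w_1'=w_1g,\qquad w_2'=g^{-1}w_2,\qquad B=gB'g^{-1}.
\end{equation}
In particular $|B'|=|B|>|\psi(GFFG)|$, so $B'=\psi(L(p))\mu\psi(R(p'))$.

Suppose that $g=h$. Then $Bh=hB'$ begins with $\varphi(L(p))$. Moreover, both $Bh$ and $\varphi(R(p'))h$ end with $\psi(R(p'))$. The case $g=h^{-1}$ is dual. In either case, $B$ and $\varphi(L(p))$ have a common prefix of length at least $|\varphi(L(p))|-|h|$, and similarly for suffixes and $\varphi(R(p'))$.

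Let $(\ell,\ell')$ be the configuration of $B$. By Lemma~\ref{l:delay}, the image of the longest common prefix of $L(p)$ and $L(\ell)$ has length greater than
\[
\min\bigl(|\varphi(L(p))|,|\varphi(L(\ell))|\bigr)-2|\alpha\beta|.
\]
As $|\varphi(P)|=3|\alpha\beta|$, one of $\gamma(p),\gamma(\ell)$ is a prefix of the other. Since $\ell$ ends with $\#$, which can only be the last symbol of $p$, it follows that $p$ is a prefix of $\ell$. Dually, $p'$ is a suffix of $\ell'$.

Hence $B=\varphi(L(p))\mu_0\varphi(R(p'))$ for a word $\mu_0$, and $\mu_0=g\mu g^{-1}$ by~\eqref{eq:shift}. If the step uses~\eqref{I2} or~\eqref{I3} to replace $(p,p')$ by the other side $(\tilde p,\tilde p')$ of a rule, then~\eqref{eq:shift} gives
\[
w'=w_1\,\varphi(L(\tilde p))\,\mu_0\,\varphi(R(\tilde p'))\,w_2.
\]
If it uses~\eqref{I4}, then $w'=w_1\varphi(GFFG)w_2$. These are the effects claimed.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{t:main}]
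We show that $w'\in\mathcal W$.

Suppose first that there is an aligned box $B$. By Lemma~\ref{l:aligned}, only its zone changes, so the other marked boxes are intact. If the zone is deleted, we unmark $B$. Otherwise we need to know that the new configuration belongs to $\Xi$. This holds unless the step uses~\eqref{I3} and the configuration of $B$ is $\xi^*$.

For~\eqref{I3}, the context $\psi(z)$ is to the left of the zone of $B$, and it avoids the other zones by Lemma~\ref{l:foreign}. So it is a factor of $v$, and $|\psi(z)|\le N$. The words $\alpha'$, $\beta'$ and $\psi(a)$ also have length at most $N$. The length of the span, which is $|B|$, is therefore at most~\eqref{eq:bound}. Hence the configuration of $B$ is not $\xi^*$.

Suppose now that all marked boxes are foreign. By Lemma~\ref{l:foreign}, the step leaves them intact. By the same lemma, deleting the zones turns the step into a step from $v$ to a word $v'$, with the same substitution except possibly for the image of $t$.

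We examine this step on the path $v$. Since $G$ has the factors $xx$, $xy$ and $yy$, the words $\alpha'$ and $\beta'$ are loops at one vertex $\nu$. So is the middle, when there is one.
\begin{itemize}
\item For~\eqref{I2}, the step is thus a loop step.
\item For~\eqref{I3}, one occurrence of $\psi(z)$ ends at $\nu$ and the other starts there. Hence $\psi(z)$, $\psi(a)$ and $\psi(b)$ are loops at $\nu$, and the step is a loop step.
\item For~\eqref{I4}, the factor $\psi(ad)$ is a loop at $\nu$. If $\psi(a)$ is a loop, then so are $\psi(b)$, $\psi(d)$ and $\psi(c)$, and the step is a loop step. This is always the case when~\eqref{I4} is applied from right to left.
\end{itemize}
Whenever the step on $v$ is a loop step, we have $v'\in\Lambda$, and $w'\in\mathcal W$ with the same marked boxes.

The one remaining possibility is that~\eqref{I4} is applied from left to right and $\psi(a)$ is not a loop. The step then creates the box $\psi(L(q_0\#))\psi(a)\psi(R(\#))$, whose configuration is $\xi_0$. By Lemma~\ref{l:foreign}, it is disjoint from the old zones, and its zone is disjoint from the old boxes. We mark it too. Deleting all zones from $w'$ then gives $v$, so $w'\in\mathcal W$.

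The class of $u$ is therefore contained in the finite set $\mathcal W$, whose paths all belong to $\Lambda$. Thus $\Sigma_e$ is confined, and $\pv V_e$ is local.
\end{proof}

\section{Proof of Theorem~\ref{t:global}}\label{sec:proof-global}

We use a single machine $T$, without checkpoints, started from the configurations $\xi_j=(q_0\tau_j\#,\#)$. Its tape symbols record, besides a colour, whether the cell is an \emph{input cell}. The symbols $0,1$ denote input cells, added cells are not input cells, and no move alters this information.

In a first phase, whose states are never entered afterwards, $T$ reads its tape without changing it, and stops unless the tape belongs to $\{0,1\}^*$. Then, if there are $j$ cells, it simulates the $j$-th Turing machine on the empty input, and stops if that machine halts. It adds at least one cell for each simulated instruction, choosing colours as before. We also include in $Q$ a state $q_*\ne q_0$ occurring in no rule.

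Let $\Xi_j$ be the set of configurations connected to $\xi_j$ by forward and backward moves. By determinism, these are the configurations whose computations meet that of $\xi_j$. They are therefore legal, and $\Xi_j$ is finite if the $j$-th machine halts. Moreover, $\xi_j$ is the only member of $\Xi_j$ of the form $(q_0s\#,\#)$. Indeed, if $s\notin\{0,1\}^*$, then the computation from $(q_0s\#,\#)$ stays in the first phase with tape $s$, and so does not meet that of $\xi_j$. If $s\in\{0,1\}^*$, then $s$ can be recovered from the input cells at any later time.

Apply Subsection~\ref{sec:coding} to $T$. Let $\pv V\subseteq\pv{MNil}$ be defined by~\eqref{I1}, by~\eqref{I2} for all rules of $T$, and by
\begin{equation}\tag{I5}\label{I5}
L(q_*)\,t\,R(\#)\,adx=L(q_0)\,ta\,R(\#)\,adx,
\end{equation}
where $x=ab$ and $y=cd$. Lemma~\ref{l:step-frame} holds for~\eqref{I5} with the same proof. For $j\ge0$ and $\xi=(\ell,\ell')\in\Xi_j$, put
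\[
u_j=\varphi_0(L(q_*\tau_j\#)R(\#))\,adab,\qquad
w_\xi=\varphi_0(L(\ell))\,a\,\varphi_0(R(\ell'))\,adab.
\]
The word $u_j$ is a loop of $\Gamma_0$, while $w_\xi$ is not a path.

\begin{lema}\label{l:class}
The class of $u_j$ is $\{u_j\}\cup\{w_\xi\mid\xi\in\Xi_j\}$.
\end{lema}

\begin{proof}
By Lemma~\ref{l:standard}, a step changing one of these words has the frame $\varphi_0$ with the displayed guards. Since $\varphi_0\gamma$ is a uniform code, the steps by~\eqref{I2} are exactly the forward and backward moves on $\xi$, and none applies to $u_j$. In a step by~\eqref{I5}, the suffix $adab$ forces $\psi(a)=a$. From left to right, the identity applies only to $u_j$, and gives $w_{\xi_j}$. From right to left, it applies only to words $w_\xi$ with $\xi$ of the form $(q_0s\#,\#)$. Then $\xi=\xi_j$, and the result is $u_j$.
\end{proof}

We claim that $\mathcal C(u_j)\in g\pv V$ if and only if the $j$-th machine halts. If it does not halt, then all four letters occur arbitrarily often in the words $w_\xi$. So $\pv V\models u_j=u_jab$ by Lemma~\ref{l:frequent}, and $\mathcal C(u_j)\notin g\pv V$ by Lemma~\ref{l:witness}.

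If it halts, then the class of $u_j$ is finite. Take $\eta$ and $M$ as in Lemma~\ref{l:rees}. Let $f,f'$ be coterminal paths with $\eta(f)=\eta(f')$, and suppose that $f$ is a factor of $u_j$. Replacing it by $f'$ produces a path in the class of $u_j$, so $f'=f$ by Lemma~\ref{l:class}. Thus coterminal paths with the same image in $M$ have the same image in $\mathcal C(u_j)$. This means that $\mathcal C(u_j)$ divides $M$, and proves the claim.

Let $S$ be the semigroup obtained from the arrows of $\mathcal C(u_j)$ by merging the zero arrows into one element $0$ and setting undefined products equal to $0$. Its idempotents are $0$ and the two empty paths. So $S_E$ consists of $\mathcal C(u_j)$ and one further object $0$, with a single arrow to and from each object.

The category $S_E$ divides $\mathcal C(u_j)$. To see this, send the object $0$ to the vertex $1$. Relate its identity to both the empty path and the zero arrow at $1$, relate the other new arrows to zero arrows, and relate each old arrow to itself. Therefore $S_E\in g\pv V$ if and only if $\mathcal C(u_j)\in g\pv V$. By Theorem~\ref{t:delay}, $S\in\pv V\ast\pv D$ if and only if the $j$-th machine halts.

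Both $\mathcal C(u_j)$ and $S$ are computable from $j$. Both membership problems are recursively enumerable, by searching for a division. This proves the theorem.\qed

\section{Proof of Theorem~\ref{t:generated}}\label{sec:proof-generated}

Let $\pv V$ be local and locally finite, and suppose that it contains a monoid that is not completely regular. We show that $\pv V\subseteq\pv{DS}$ and that $\pv V$ is not generated by a finite monoid. This suffices, since completely regular monoids belong to $\pv{DS}$.

An element lying in no subgroup generates a monoid with quotient $\{1,s,0\}$, where $s^2=0$. So the two sides of an identity of $\pv V$ have the same letters, and the same letters occurring exactly once. Being locally finite, $\pv V$ is defined by the set $\Sigma$ of its identities, and Section~\ref{sec:confined} applies. A word is an \emph{isoterm} if it is equal in $\pv V$ to no other word. Words of length at most one are isoterms.

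The loops at a vertex $\nu$ form a free monoid, whose generators are the loops of first return to $\nu$. If a path $u$ visits $\nu$, its \emph{return word} at $\nu$ is the part between the first and the last visit, written in these generators.

\begin{lema}\label{l:return}
Let $u$ be a nonempty path in a strongly connected graph, all of whose return words are isoterms. Then $u$ is equal in $\pv V$ to no other coterminal path.
\end{lema}

\begin{proof}
A loop step at $\nu$ applies an identity of $\pv V$ to the return word at $\nu$. So the loop class of $u$ is $\{u\}$. As $\pv V$ is local, Lemma~\ref{l:witness} gives the result.
\end{proof}

\begin{proof}[The inclusion in $\pv{DS}$]
We exhibit infinitely many isoterms on a fixed alphabet, in the spirit of Sapir's work on Burnside-type problems~\cite{Sapir}. Suppose that $\pv V\nsubseteq\pv{DS}$. Then $B_2^1\in\pv V$~\cite[Lemma 2.2.3]{RS}. Call a word \emph{synchronized} if, for every $j\ge0$, equal factors of length $2^j$ start at positions congruent modulo $2^{j+1}$.

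We show by induction on the length that every synchronized word $u$ is an isoterm. Let $|u|\ge2$. No letter occurs at both an odd and an even position. So $u$ is a path in a graph with two vertices, in which the letters at odd positions go one way and the other letters go back. Its two return words are obtained by grouping consecutive letters in pairs. They are shorter than $u$ and synchronized, hence isoterms.

Now let $\pv V\models u=u'$. Send the two kinds of edges to the two standard generators of $B_2^1$. The image of $u$ is nonzero, and the equality of images shows that $u'$ is a path coterminal with $u$. By Lemma~\ref{l:return}, $u'=u$.

Consider the paperfolding sequence, given by $f(2^l(2i+1))=i\bmod2$. The infinite word whose $m$-th letter is $(m\bmod2,f(m))$, for $m\ge1$, is synchronized. Indeed, suppose that equal factors of length $2^j$ occur at distance $2^lh$, with $h$ odd and $l\le j$. The first coordinate gives $l\ge1$. The earlier occurrence contains a position $m=2^{l-1}(2i+1)$, and then $f(m+2^lh)\equiv i+h\not\equiv f(m)\pmod2$, a contradiction. The prefixes of this word are infinitely many isoterms on four letters, contrary to local finiteness.
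\end{proof}

\begin{proof}[The case of a finite generator]
Suppose that $\pv V$ is generated by a finite monoid $M$. If $M$ is commutative, then $\pv V\models abc=cba$. These are coterminal paths of $\Gamma_0$ with return words of length one, which contradicts Lemma~\ref{l:return}. So $M$ is not commutative. Every word without repeated letters is then an isoterm, since a nontrivial permutation identity implies commutativity in monoids.

Take $h>|M|$. Consider edges $a_i$ from $1$ to $2$ and $b_i$ from $2$ to $1$, with indices modulo $h$, and the loop
\[
u=u_1\cdots u_h,\qquad u_j=a_0b_j\,a_1b_{j+1}\cdots a_{h-1}b_{j+h-1}.
\]
No factor of length two is repeated in $u$. Hence both return words are isoterms.

Let $\eta$ be a homomorphism from the free monoid on these edges onto a submonoid $M'$ of $M$. Two of the prefixes $u_1\cdots u_j$ have the same image. So $\eta(u)$ is $\mathcal J$-below an idempotent of $M'$ having all generators of $M'$ as factors. We already know that $M'\in\pv{DS}$, and in such a monoid the factors of an idempotent form a submonoid~\cite[Section 8.1]{AlmeidaBook}. Therefore $\eta(u)$ lies in the minimum ideal of $M'$, and hence in a subgroup. It follows that $\pv V\models u=u^{1+|M|!}$, contradicting Lemma~\ref{l:return}.
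\end{proof}

\appendix

\section{Proof of Proposition~\ref{p:example}}

Let $O_1=\mathbb Z_2$ and $O_2=\mathbb Z_2\times\mathbb Z_3$. Let $\mathcal C$ be the category of maps between the sets $\mathbb Z_2\times O_1$ and $\mathbb Z_2\times O_2$, composed from left to right, generated by
\begin{align*}
a&\colon(c,i)\mapsto(c,i+1),& x&\colon(c,i)\mapsto(c,i,0),\\
b&\colon(c,i,j)\mapsto(c,i,j+1),& y&\colon(c,i,j)\mapsto(c+\varepsilon(i,j),0),
\end{align*}
where $\varepsilon(1,2)=1$ and $\varepsilon$ vanishes elsewhere. Call $c$ the \emph{counter}. In the local monoids $M_1$ and $M_2$, every element is a power of $a$, respectively of $b$, or is a \emph{reset} $(c,o)\mapsto(c+h(o),o_0)$. A reset is equal to its cube. So $M_1\times M_2$ is completely regular, and $\mathcal C\in\ell\pv V$ for the pseudovariety $\pv V$ that it generates.

Put $w_{ij}=a^{6+i}xb^{6+j}y$ and $w=w_{00}$, and consider the coterminal paths
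\[
u=w\,w_{00}\,w\,w_{32}\,w,\qquad v=w\,w_{30}\,w\,w_{02}\,w.
\]
They differ in $\mathcal C$, as they send $(0,0)$ to $(1,0)$ and to $(0,0)$, respectively. It remains to show that $\pv V\models u=v$.

Let $\psi$ assign elements of $M_1$, or of $M_2$, to the four letters. If none is a reset, then $\psi(u)=\psi(v)$ by commutativity. Otherwise $\psi(w)$ is a reset to some state $o_0$. Let $g_{ij}$ be the amount that $\psi(w_{ij}w)$ adds to the counter when started in $o_0$. Then $\psi(u)=\psi(v)$ provided that $g_{00}+g_{32}=g_{30}+g_{02}$.

In $M_1$ we have $\psi(b)^8=\psi(b)^6$, so $g_{i2}=g_{i0}$. In $M_2$, the difference $g_{3j}-g_{0j}$ does not depend on $j$: it is $0$ if $\psi(a)$ is a power of $b$, and it is $3h(o_1)$ if $\psi(a)$ is a reset $(c,o)\mapsto(c+h(o),o_1)$. The required equality holds in both cases. Hence $\mathcal C\notin g\pv V$.\qed

\begin{thebibliography}{99}

\bibitem{ABR} D. Albert, R. Baldinger and J. Rhodes, \emph{Undecidability of the identity problem for finite semigroups}, J. Symbolic Logic \textbf{57} (1992), 179--192.

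\bibitem{AlmeidaBook} J. Almeida, \emph{Finite semigroups and universal algebra}, World Scientific, 1995.

\bibitem{AlmeidaDA} J. Almeida, \emph{A syntactical proof of locality of DA}, Internat. J. Algebra Comput. \textbf{6} (1996), 165--177.

\bibitem{AlmeidaSurvey} J. Almeida, \emph{Pseudovarieties of semigroups}, arXiv:2503.22546 (2025).

\bibitem{AW} J. Almeida and P. Weil, \emph{Profinite categories and semidirect products}, J. Pure Appl. Algebra \textbf{123} (1998), 1--50.

\bibitem{AP} A. Amarilli and C. Paperman, \emph{Locality and centrality: the variety ZG}, Log. Methods Comput. Sci. \textbf{19} (2023), no.~4, 4:1--4:31.

\bibitem{Auinger} K. Auinger, \emph{On the decidability of membership in the global of a monoid pseudovariety}, Internat. J. Algebra Comput. \textbf{20} (2010), 181--188.

\bibitem{BS} J. A. Brzozowski and I. Simon, \emph{Characterizations of locally testable events}, Discrete Math. \textbf{4} (1973), 243--271.

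\bibitem{CE} A. Costa and A. Escada, \emph{Some operators that preserve the locality of a pseudovariety of semigroups}, arXiv:1112.6120 (2011).

\bibitem{CE2} A. Costa and A. Escada, \emph{Bases for pseudovarieties closed under bideterministic product}, arXiv:1902.10804 (2019).

\bibitem{Jones} P. R. Jones, \emph{Profinite categories, implicit operations and pseudovarieties of categories}, J. Pure Appl. Algebra \textbf{109} (1996), 61--95.

\bibitem{JS} P. R. Jones and M. B. Szendrei, \emph{Local varieties of completely regular monoids}, J. Algebra \textbf{150} (1992), 1--27.

\bibitem{JT} P. R. Jones and P. G. Trotter, \emph{Locality of DS and associated varieties}, J. Pure Appl. Algebra \textbf{104} (1995), 275--301.

\bibitem{Kadourek} J. Ka\v{d}ourek, \emph{On the locality of the pseudovariety DG}, J. Inst. Math. Jussieu \textbf{7} (2008), 93--180.

\bibitem{Knast} R. Knast, \emph{Some theorems on graph congruences}, RAIRO Inform. Th\'eor. \textbf{17} (1983), 331--342.

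\bibitem{Lothaire} M. Lothaire, \emph{Combinatorics on words}, Addison-Wesley, 1983.

\bibitem{Murskii} V. L. Murski\u\i, \emph{Examples of varieties of semigroups}, Mat. Zametki \textbf{3} (1968), 663--670.

\bibitem{Perkins} P. Perkins, \emph{Bases for equational theories of semigroups}, J. Algebra \textbf{11} (1969), 298--314.

\bibitem{RS} J. Rhodes and B. Steinberg, \emph{The $q$-theory of finite semigroups}, Springer, 2009.

\bibitem{Sapir} M. V. Sapir, \emph{Problems of Burnside type and the finite basis property in varieties of semigroups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{51} (1987), 319--340.

\bibitem{Steinberg} B. Steinberg, \emph{A structural approach to the locality of pseudovarieties of the form $\pv{LH}\malcev\pv V$}, arXiv:math/0612498 (2006).

\bibitem{Straubing} H. Straubing, \emph{Finite semigroup varieties of the form $V\ast D$}, J. Pure Appl. Algebra \textbf{36} (1985), 53--94.

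\bibitem{TW} D. Th\'erien and A. Weiss, \emph{Graph congruences and wreath products}, J. Pure Appl. Algebra \textbf{36} (1985), 205--215.

\bibitem{Tilson} B. Tilson, \emph{Categories as algebra: an essential ingredient in the theory of monoids}, J. Pure Appl. Algebra \textbf{48} (1987), 83--198.

\end{thebibliography}

\end{document}
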